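\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exle}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}

\title[From the Kelvin transform to the inversion property]
{From the Kelvin transform to the inversion property of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alili, Chaumont, Graczyk and \.Zak showed that a Markov process with the inversion property has a Kelvin transform. We prove the converse for every irreducible standard process which is deterministic from none of its starting points, the time change being given by a continuous additive functional. No densities, duality or Feller property are assumed, and deterministic motions are a true exception. The main step is to show that harmonic functions determine such a process up to a time change. We also prove their conjecture that the inversion property implies the stochastic inversion property. We then find all L\'evy processes with a Kelvin transform for a $C^1$ involution exchanging $0$ and $\infty$ and a continuous weight. In dimension at least two, the non-deterministic ones are the linear images of isotropic stable processes. Finally, we treat the hyperbolic Brownian motion.
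\end{abstract}

\maketitle

\section{Introduction}

The inversion $I(x)=x/\|x\|^2$ acts on Brownian motion in $\R^n$ in two ways. Put $h(x)=\|x\|^{2-n}$. On the analytic side, the Kelvin transform $f\mapsto h\cdot f\circ I$ preserves harmonic functions. On the probabilistic side, the inverted Brownian path is, after a change of time, the Doob $h$-transform of Brownian motion \cite{yo}. The second fact was extended to isotropic stable processes in \cite{bz}, to stable processes on the line in \cite{ky}, to linear diffusions in \cite{agz} and, in a dual form, to a class of self-similar processes in \cite{acgz}.

Alili, Chaumont, Graczyk and \.Zak \cite{main} called this path property the Inversion Property (IP). They proved that, for any standard Markov process,
\[
\text{inversion property}\quad\Longrightarrow\quad\text{existence of a Kelvin transform}
\]
\cite[Theorem 1]{main}. Our purpose is to turn this implication into an equivalence. Suppose that $f\mapsto k\cdot f\circ I$ preserves the non-negative harmonic functions of an irreducible process $X$, where $k$ is any positive Borel function. Theorem~\ref{T:main} states that $k$ is then excessive and that $X^k$ is a time change of $I(X)$, provided that $X$ has no deterministic starting point (Definition~\ref{D:det}). The proviso cannot be dropped. The time change must also be allowed to be singular, and Proposition~\ref{P:clock} says exactly when it is not.

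The closest earlier results are the theorem of Blumenthal, Getoor and McKean \cite{bgm}, by which hitting distributions determine a process up to a time change, and its version for hitting probabilities, due to Glover \cite{gl}. When the Dirichlet problem is solvable on enough sets, hitting distributions can be read from harmonic functions. In general they cannot: uniform motions to the left and to the right have the same harmonic functions, a phenomenon familiar in axiomatic potential theory \cite{cc}. Theorem~\ref{T:harm} shows that, among all standard processes, deterministic motion is the only obstruction.

The authors of \cite{main} also conjectured that IP can always be reversed, in the sense that $I$ and the same time change take $X^h$ back to $X$. They obtained this for continuous $I$ and $h$ when the semigroup is absolutely continuous or has full support \cite[Section 2.7]{main}. Theorem~\ref{T:sip} proves the conjecture with no additional hypothesis.

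In Section~\ref{S:levy} we use Theorem~\ref{T:harm} to determine which L\'evy processes can be inverted. No scaling, symmetry or absolute continuity is assumed. There, and only there, we require $I$ to be $C^1$ and $k$ to be continuous. The answer is a converse to the theorems of \cite{bz} and \cite{ky}. Section~\ref{S:appl} deals with Riemannian manifolds and with the question, attributed to T.~Byczkowski in \cite[Section 4.7]{main}, of inverting the hyperbolic Brownian motion.

\section{Equivalence of the Kelvin transform and the inversion property}

\subsection{State space and exit kernels}
Let $E$ be a locally compact space with a countable base, having at least two points, and fix a metric on it. Let $X$ be a standard process on $E$ in the sense of \cite[I.9]{bg}, with Borel semigroup, cemetery $\partial$ and lifetime $\zeta$. Functions vanish at $\partial$, and $X_\infty=\partial$. Our $E$ corresponds to the set of non-absorbing states in \cite{main}. We call $X$ \emph{irreducible} if from every point it visits every non-empty open set with positive probability. This is a standing assumption in \cite{main}; we mention it whenever it is used.

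For a Borel set $\Gamma\subset E$ put
\[
\tau_\Gamma=\inf\{t\ge0:X_t\notin\Gamma\}\le\zeta,\qquad H_\Gamma f(x)=\e_x\big(f(X_{\tau_\Gamma}),\ \tau_\Gamma<\zeta\big).
\]
For a compact set $K$ put $R_K=\{z:\p_z(\tau_K=0)=1\}\supset E\setminus K$. We use the following facts.
\begin{itemize}
\item[(F1)] If $\Gamma\subset\Gamma'$, then $H_\Gamma H_{\Gamma'}=H_{\Gamma'}$.
\item[(F2)] Each $H_K(x,\cdot)$ is carried by $R_K$, and $H_K(z,\cdot)=\delta_z$ for $z\in R_K$.
\item[(F3)] If open sets $D_m$ decrease to a compact set $K$, then $\tau_{D_m}\downarrow\tau_K$. Hence $H_{D_m}1\uparrow H_K1$, and $H_{D_m}g\to H_Kg$ for bounded continuous $g$.
\item[(F4)] If compact sets $K_m\subset\mathring K_{m+1}$ increase to an open set $D$, then $\tau_{K_m}\uparrow\tau_D$ a.s., and $X_{\tau_{K_m}}\to X_{\tau_D}$ a.s.\ on $\{\tau_D<\zeta\}$.
\end{itemize}
The first two follow from the strong Markov property, the third from right-continuity and the fourth from quasi-left-continuity. Since $\tau_K$ is an infimum over rational times, $H_K$ is a Borel kernel. By (F4), so is $H_D$ for open $D$. A point $x$ is \emph{instantaneous} if $x\in R_{\{x\}}$, and \emph{holding} otherwise.

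\begin{defi}\label{D:det}
A point $x$ is \emph{deterministic} for $X$ if it is instantaneous and, for every compact set $K\ni x$, the measure $H_K(x,\cdot)$ is carried by a single point of $K$.
\end{defi}

From such a point the process can leave a compact set only without jumping out of it, and only at a place known in advance. To see that $x$ is not deterministic, it is enough to find one compact set which can be left by a jump or at two different places.

\subsection{Harmonic functions, Doob transform and time changes}
Write $B\Subset D$ if $B$ is open and $\bar B$ is a compact subset of $D$. A Borel function $f:E\to[0,\infty)$ is \emph{harmonic} on an open set $D$ if $H_Bf=f$ for all $B\Subset D$. It is \emph{superharmonic} on $D$ if $H_Bf\le f$ for all such $B$, and \emph{regular harmonic} on $D$ if $H_Df=f$. It is \emph{excessive on $D$} if it is excessive for $X$ killed at $\tau_D$.

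If $h$ is a Borel excessive function with $0<h<\infty$, the Doob transform $X^h$ is the standard process whose laws satisfy
\begin{equation}\label{doob}
\p^h_x(\Lambda,\ T<\zeta)=h(x)^{-1}\e_x\big(h(X_T),\ \Lambda,\ T<\zeta\big)
\end{equation}
for stopping times $T$ and $\Lambda\in\mathcal F_T$; see \cite[Chapter 11]{cw}.

A \emph{clock} is a continuous additive functional $A$ which is finite and strictly increasing on $[0,\zeta)$. If $\gamma$ is its inverse, then $(X_{\gamma_t})$ is a standard process \cite[V(2.11)]{bg}, called a \emph{time change} of $X$. It has the same exit kernels and the same excessive functions as $X$. The Blumenthal--Getoor--McKean theorem \cite[V(5.1)]{bg} states that if two standard processes on $E$ have the same hitting distributions for all compact subsets of $E\cup\{\partial\}$, then each is, in law, a time change of the other.

\subsection{Definitions of IP and of the Kelvin transform}
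Unless otherwise stated, $I\ne\Id$ is a continuous involution of $E$. We often write $Ix$ for $I(x)$.

\begin{defi}\label{D:ip}
The process $X$ has \emph{IP with characteristics $(I,h,A)$} if $h$ is excessive, $0<h<\infty$, $A$ is a clock with inverse $\gamma$ and, for every $x\in E$,
\[
\big((I(X_{\gamma_t}))_{t\ge0},\ \p_x\big)\stackrel{(d)}{=}\big((X_t)_{t\ge0},\ \p^h_{Ix}\big).
\]
\end{defi}

The characteristics $(I,h,v)$ of \cite{main} correspond to $A_t=\int_0^tv(X_s)^{-1}ds$ with $v$ positive and continuous. Example~\ref{E:sticky} shows why a converse theorem needs general clocks.

\begin{defi}
Let $k:E\to(0,\infty)$ be Borel. The map $\K f=k\cdot f\circ I$ is a \emph{Kelvin transform} for $X$ if $\K f$ is harmonic on $I(D)$ for every open set $D$ and every $f$ harmonic on $D$.
\end{defi}

\subsection{Processes with the same harmonic functions}
In this subsection $Y$ is a second standard process on $E$, and $k:E\to(0,\infty)$ is Borel. We write $Q_\Gamma$ and $R'_K$ for the exit kernels and the sets $R_K$ of $Y$, and we put
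\[
P_\Gamma f=k^{-1}H_\Gamma(kf).
\]
The kernels $P_\Gamma$ satisfy (F1) and (F2). Their mass is not known in advance to be finite.

\begin{theorem}\label{T:harm}
Suppose that for every open set $D$, a Borel function $f:E\to[0,\infty)$ is $Y$-harmonic on $D$ if and only if $kf$ is $X$-harmonic on $D$. If $X$ has no deterministic point, then $P_K=Q_K$ for every compact set $K$.
\end{theorem}

\begin{proof}
\emph{Step 1. For every compact set $K$,}
\begin{equation}\label{absorb}
P_KQ_K=Q_K,\qquad Q_KP_K=P_K .
\end{equation}
Take open sets $D_m\downarrow K$ and $K\subset B_m\Subset D_m$. Let $0\le g\le1$ be continuous. By (F1), $f_m=Q_{D_m}g$ is $Y$-harmonic on $D_m$. So $P_{B_m}f_m=f_m$ by hypothesis, and
\[
P_Kf_m=P_KP_{B_m}f_m=P_{B_m}f_m=f_m .
\]
For $g=1$, (F3) and monotone convergence give $P_KQ_K1=Q_K1\le1$. For general $g$ we have $f_m\le Q_K1$, so dominated convergence gives $P_KQ_Kg=Q_Kg$. This proves the first identity. The second follows on replacing $(X,Y,k)$ by $(Y,X,1/k)$.

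\emph{Step 2. A pairing of $R_K$ with $R'_K$.} Let $z\in R_K$. By \eqref{absorb},
\[
\delta_z=P_K(z,\cdot)=\int Q_K(z,dy)\,P_K(y,\cdot).
\]
Since $Q_K(z,\cdot)$ is carried by $R'_K$, there exist $y\in R'_K$ and $a\in(0,\infty)$ with $P_K(y,\cdot)=a\delta_z$. Then $\delta_y=Q_K(y,\cdot)=P_KQ_K(y,\cdot)=aQ_K(z,\cdot)$. Thus
\begin{equation}\label{pair}
P_K(y,\cdot)=a\,\delta_z,\qquad Q_K(z,\cdot)=a^{-1}\delta_y .
\end{equation}
In the same way, each $y\in R'_K$ has a partner $z\in R_K$ satisfying \eqref{pair}. If one of two partners lies outside $K$, they coincide. Together with \eqref{absorb} and (F2), this shows that for every $x$,
\begin{equation}\label{dirac}
\begin{gathered}
\text{if $Q_K(x,\cdot)$ is carried by one point of $K$,}\\
\text{then $P_K(x,\cdot)$ is carried by one point of $K$.}
\end{gathered}
\end{equation}

If every $z\in R_K$ is its own partner, then $Q_K(z,\cdot)=\delta_z$ on $R_K$, and so $Q_K=P_KQ_K=P_K$. It remains to prove that if \eqref{pair} holds with $y\ne z$, then $z$ is deterministic for $X$. Fix such $K,y,z$. Both points lie in $K$, and $z$ is instantaneous because $z\in K\cap R_K$.

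\emph{Step 3. Compact sets containing only one of the two points.} Let $L$ be compact, $z\in L$ and $y\notin L$. Started at $z$, the process $Y$ can leave $K$ alive only at $y$. So it leaves $L$ no later than $K$, and $Q_L(z,\cdot)=Q_{K\cap L}(z,\cdot)$. Now $z\in R_{K\cap L}$, so by Step 2 this measure is carried by one point of $K\cap L$. By \eqref{dirac}, $H_L(z,\cdot)$ is carried by one point of $L$.

Likewise, if $y\in L$ and $z\notin L$, then $P_L(y,\cdot)=P_{K\cap L}(y,\cdot)$ and $y\in R'_{K\cap L}$. Hence $H_L(y,\cdot)$ is carried by one point of $L$.

\emph{Step 4. Compact sets containing both points.} Let $y,z\in L$. Let $U_m$ be the open ball with centre $y$ and radius $1/m$, and let $L_m=L\setminus U_m$. For large $m$, Step 3 shows that $H_{L_m}(z,\cdot)$ is carried by a point $w_m\in L$. If $w_m\notin\bar U_m$ for some such $m$, then $\tau_L=\tau_{L_m}$ $\p_z$-a.s., by right-continuity. Otherwise $w_m\to y$, and we apply quasi-left-continuity at $\lim_m\tau_{L_m}\le\tau_L$. So one of the following holds:
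\begin{itemize}
\item[(1)] $H_L(z,\cdot)$ is carried by one point of $L$;
\item[(2)] $\p_z$-a.s.\ on $\{\tau_L<\zeta\}$, the process $X$ visits $y$ during $[0,\tau_L]$.
\end{itemize}
The same alternative holds with $y$ and $z$ exchanged. In case (2), $H_L(z,\cdot)$ is a multiple of $H_L(y,\cdot)$ by the strong Markov property. So we are done unless (2) holds for both points. In that case, on $\{\tau_L<\zeta\}$ the path travels between $z$ and $y$ infinitely often during $[0,\tau_L]$. Since it has left limits on $(0,\zeta)$, this forces $H_L(z,\cdot)=0$. In all cases (1) holds, and $z$ is deterministic.
\end{proof}

\begin{lemma}\label{L:open}
Let $X$ be irreducible. If $P_K=Q_K$ for all compact sets $K$, then $P_D=Q_D$ for all open sets $D$.
\end{lemma}

\begin{proof}
First let $B\Subset E$ with $L=\bar B\ne E$. The function $q=P_L1=Q_L1$ is at most $1$, and it is positive everywhere by irreducibility. Take $K_m\uparrow B$ as in (F4) and a bounded continuous $g$. By (F4) and dominated convergence,
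\[
P_{K_m}(gq)(x)=\frac{\e_x\big(g(X_{\tau_{K_m}})k(X_{\tau_L})\big)}{k(x)}
\longrightarrow\frac{\e_x\big(g(X_{\tau_B})k(X_{\tau_L})\big)}{k(x)}=P_B(gq)(x).
\]
Similarly $Q_{K_m}(gq)\to Q_B(gq)$. As $q>0$, we get $P_B=Q_B$.

For general $D$, choose a locally finite countable family $(U_i)$ of sets of the above kind, and sets $V_i\Subset U_i$ covering $E$. Let $i(x)$ be the first index with $x\in V_i$. Put $T_0=0$ and let $T_{m+1}$ be the first exit time, from $T_m$ on, of $D\cap U_{i(X_{T_m})}$. On $\{\tau_D<\zeta\}$ we have $T_m=\tau_D$ for large $m$. Indeed, otherwise $X_{T_m}$ would converge in $E$, some index $i$ would occur infinitely often, and the limit would lie in $\bar V_i\setminus U_i=\emptyset$. Hence $P_Df=\lim_m\Pi^m(f\mathbf 1_{E\setminus D})$ for $f\ge0$, where $\Pi(x,\cdot)=P_{D\cap U_{i(x)}}(x,\cdot)$. By the first part, the same formula holds for $Q_D$ with the same kernel $\Pi$.
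\end{proof}

\begin{proposition}\label{P:bgm}
Let $X$ be irreducible. If $P_D=Q_D$ for all open sets $D$, then $k$ is $X$-excessive and $X^k$ is, in law, a time change of $Y$.
\end{proposition}

\begin{proof}
\emph{Step 1. $X$ and $Y$ have the same holding points.} Let $x$ be holding for $Y$. Since $Q_B1=P_B1>0$ for small balls $B$, (F1) and (F2) show that $Q_{\{x\}}(x,\cdot)$ charges some compact set $F\not\ni x$. For every open $B\ni x$ disjoint from $F$,
\[
H_B(x,F)=k(x)\int_F\frac{Q_B(x,dy)}{k(y)}\ge k(x)\int_F\frac{Q_{\{x\}}(x,dy)}{k(y)}>0 .
\]
So $H_B(x,\cdot)$ does not tend to $\delta_x$ as $B\downarrow\{x\}$, and $x$ is holding for $X$ by (F3). The converse is symmetric.

\emph{Step 2. $k$ is excessive.} We have $H_Dk=kQ_D1\le k$ for every open $D$. We first recall Dynkin's argument, cf.\ \cite[II(5.1)]{bg}. Let $(U^r)$ be the resolvent of $X$. For $N,r,s>0$ put $f=k\wedge N$ and $u=sU^{r+s}f=sU^r(f-u)$. Suppose that $u(x)>f(x)$. There are compact sets $F_m\subset\{u\le f\}$ whose entrance times $T_m$ decrease $\p_x$-a.s.\ to that of $\{u\le f\}$ \cite[I.10]{bg}. Then
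\[
u(x)=s\,\e_x\int_0^{T_m}e^{-rt}(f-u)(X_t)\,dt+\e_x\big(e^{-rT_m}u(X_{T_m})\big).
\]
The first term has a non-positive limit, and the second is at most $H_{E\setminus F_m}f(x)\le f(x)$. This is a contradiction. Letting $r\to0$ and $N\to\infty$, we get $sU^sk\le k$.

By \cite[II(2.3)]{bg} it now suffices to show that $\liminf_{t\to0}\e_xk(X_t)\ge k(x)$. This is clear at a holding point. If $x$ is instantaneous and $B\ni x$ is open, then
\[
\e_xk(X_t)\ge\e_x\big(H_Bk(X_t),\,t<\tau_B\big)=\e_x\big(k(X_{\tau_B}),\,t<\tau_B\big)\underset{t\to0}{\longrightarrow}k(x)\,Q_B1(x).
\]
By Step 1 and (F3), $Q_B1(x)\to1$ as $B\downarrow\{x\}$.

\emph{Step 3. The time change.} By \eqref{doob}, $Z=X^k$ and $Y$ have the same exit kernels for open sets. They then have the same hitting distributions in $E$ for closed sets $F$, also from points $x\in F$ when hitting times are taken over $t>0$. Indeed, at a holding point both hitting times vanish. At an instantaneous point we first wait for the exit from a small ball around $x$, and then shrink the ball.

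To apply the Blumenthal--Getoor--McKean theorem we must also match the masses at $\partial$, and for this we localize. Choose disjoint closed sets $F_0,F_1$ with non-empty interiors, put $G_i=E\setminus F_i$, and kill both processes at $\tau=\tau_{G_i}$. For $W=Y$ or $Z$, the function $\varphi(x)=\e_xe^{-\tau}$ computed for $W$ is positive, and
\[
\e_x\int_0^\tau\varphi(W_t)\,dt=\e_x\Big(\int_0^\tau e^{-(\tau-t)}dt,\ \tau<\infty\Big)\le1 .
\]
So each killed process has a time change with finite lifetime, and the theorem applies to these two time changes. We obtain a clock $A^i$ which turns the killed $Y$ into the killed $Z$. The joint laws of the killed path and the exit position also agree. Indeed, given the path up to a time $t$ at which it is alive, the exit position is distributed in both cases according to $Q_{G_i}$ at the current state. In particular $A^i_\tau<\infty$ a.s.\ on $\{\tau<\zeta\}$.

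Stopped on leaving $G_0\cap G_1$, both $A^0$ and $A^1$ have as potential kernel the Green kernel of $Z$ in that set, which is bounded on a positive function. By the uniqueness theorem \cite[IV(2.13)]{bg}, they coincide up to that time. So we get a clock $A$ of $Y$ by using $A^0$ until the path enters $F_0$, then $A^1$ until it enters $F_1$, and so on. The switching times do not accumulate before the lifetime, for either process. By the strong Markov property at these times, $A$ turns $Y$ into $Z$.
\end{proof}

For $k=1$, these three results say that an irreducible standard process without deterministic points is determined, up to a time change, by its harmonic functions.

\subsection{IP for processes with a Kelvin transform}
We can now prove our main result.

\begin{theorem}\label{T:main}
Let $X$ be an irreducible standard process, let $k:E\to(0,\infty)$ be Borel and let $\K f=k\cdot f\circ I$. The following conditions are equivalent.
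\begin{itemize}
\item[(i)] The function $k$ is excessive and $X$ has IP with characteristics $(I,k,A)$, for some clock $A$.
\item[(ii)] For every open set $D$ and every Borel $f\ge0$,
\begin{equation}\label{intertwine}
H_{I(D)}(\K f)=\K(H_Df).
\end{equation}
\item[(iii)] For every open set $D$, the map $\K$ takes regular harmonic functions on $D$ to regular harmonic functions on $I(D)$.
\end{itemize}
If $X$ has no deterministic point, they are also equivalent to
\begin{itemize}
\item[(iv)] $\K$ is a Kelvin transform for $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Y=I(X)$, so that $Q_\Gamma f(x)=H_{I(\Gamma)}(f\circ I)(Ix)$. Condition (ii) says exactly that $P_D=Q_D$ for all open $D$. Hence (ii) implies (i), by Proposition~\ref{P:bgm}. Conversely, (i) implies (ii) by \eqref{doob} and the invariance of exit kernels under time changes; this is the argument of \cite[Theorem 1]{main}.

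Clearly (ii) implies (iii) and (iv). Assume (iii) and let $f\ge0$ be bounded. The function $H_Df$ is regular harmonic on $D$ and equals $f$ off $D$. Thus $H_{I(D)}\K f=H_{I(D)}\K H_Df=\K H_Df$, and (ii) follows.

Assume (iv) and put $c=k\cdot k\circ I$, so that $\K^2f=cf$. If $f$ is harmonic on $D$, so are $cf$ and $c^2f$. For $x\in B\Subset D$, expanding the square gives
\[
\int\big(c(y)-c(x)\big)^2f(y)\,H_B(x,dy)=0 .
\]
Therefore $H_B(f/c)(x)=f(x)/c(x)$, that is, $f/c$ is harmonic on $D$ as well. Now if $\K g$ is harmonic on $I(D)$, then $cg$ is harmonic on $D$, and hence so is $g$. Since $\K(f\circ I)=kf$, we have shown that $f$ is $Y$-harmonic on an open set if and only if $kf$ is $X$-harmonic there. Theorem~\ref{T:harm} and Lemma~\ref{L:open} give (ii).
\end{proof}

In \cite[Theorem 2]{main}, preservation of excessiveness is derived from IP for continuous $h$ and continuous functions. Neither continuity assumption is needed.

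\begin{corollary}
Under the equivalent conditions of Theorem~\ref{T:main}, $\K$ maps superharmonic (resp.\ excessive) functions on $D$ to superharmonic (resp.\ excessive) functions on $I(D)$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{intertwine}. If $f$ is excessive on $D$, then $f\circ I$ is excessive on $I(D)$ for $I(X)$, and so for its time change $X^k$. By \eqref{doob}, $k\cdot f\circ I$ is excessive on $I(D)$ for $X$.
\end{proof}

\subsection{Sharpness. Absolutely continuous clocks}

\begin{exle}
Let $X$ be the uniform rotation of a circle, let $I$ be a reflection and let $k=1$. The process is irreducible. Its harmonic functions on a proper open subset are those which are locally constant there, so (iv) holds. But $I(X)$ turns in the opposite direction, so (i) fails. Here every point is deterministic.
\end{exle}

\begin{exle}\label{E:sticky}
Let $X$ be a Brownian motion on $\R$ which is sticky at the point $1$, and let $I(x)=-x$ and $k=1$. It has the same harmonic functions as Brownian motion, so (i)--(iv) hold. The process $X$ spends positive time at $1$ and $I(X)$ does not, so the clock has a singular part.
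\end{exle}

A universally measurable set $N$ has \emph{potential zero} if $\e_x\int_0^\zeta\mathbf 1_N(X_t)\,dt=0$ for all $x$.

\begin{proposition}\label{P:clock}
Let $X$ have IP with characteristics $(I,h,A)$. Then $A_t=\int_0^tv(X_s)^{-1}ds$ for some universally measurable $v:E\to(0,\infty)$ if and only if $I$ preserves the sets of potential zero.
\end{proposition}

\begin{proof}
By IP, $\e_x\int\mathbf 1_N(X_t)\,dA_t=\e^h_{Ix}\int\mathbf 1_{I(N)}(X_t)\,dt$. So $N$ is negligible for $dA$ if and only if $I(N)$ has potential zero. This proves necessity. Conversely, Motoo's theorem \cite[\S66]{sh} gives a universally measurable $0\le f\le1$ with $dA=f(X)(dA+dt)$, that is, $(1-f(X))\,dA=f(X)\,dt$. The set $\{f=1\}$ is negligible for $dt$, and $\{f=0\}$ is negligible for $dA$. By hypothesis, both sets are negligible for both measures. Take $v=(1-f)/f$ outside them and $v=1$ on them.
\end{proof}

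\subsection{Stochastic Inversion Property}
The next theorem proves the conjecture of \cite[Section 2.7]{main}. Irreducibility is not assumed, and $I$ may be any Borel involution.

\begin{theorem}\label{T:sip}
If a standard process $X$ has IP with characteristics $(I,h,A)$, then $X^h$ has IP with characteristics $(I,1/h,A)$. In particular, if $X$ has IP with characteristics $(I,h,v)$ in the sense of \cite{main}, then $X^h$ has it with characteristics $(I,1/h,v)$.
\end{theorem}

\begin{proof}
The derivation of \eqref{intertwine} from IP is valid for every Borel set $\Gamma$ in place of $D$. Applying it twice gives $H_\Gamma(cf)=cH_\Gamma f$, where $c=h\cdot h\circ I$. Thus $H_\Gamma(x,\cdot)$ is carried by $\{c=c(x)\}$. Taking $\Gamma=E\setminus F$, we see that from $x$ the process hits no compact set $F\subset\{c\ne c(x)\}$. By \cite[I.10]{bg}, $\p_x$-a.s.\ we have $c(X_t)=c(x)$ for all $t<\zeta$.

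Let $G\ge0$ be a function of finitely many coordinates of a path up to time $t$. We use successively \eqref{doob} at $\gamma_t$, IP, \eqref{doob} at $t$, and $c(Ix)=c(x)$:
\begin{align*}
\e^h_x\big(G(I(X_\gamma)),\,\gamma_t<\zeta\big)
&=h(x)^{-1}\e_x\big(G(I(X_\gamma))\,h(X_{\gamma_t})\big)\\
&=h(x)^{-1}\e^h_{Ix}\big(G(X)\,h(IX_t)\big)\\
&=c(x)^{-1}\e_{Ix}\big(G(X)\,c(X_t)\big)=\e_{Ix}\big(G(X),\,t<\zeta\big).
\end{align*}
Finally, $1/h$ is $X^h$-excessive and $(X^h)^{1/h}=X$.
\end{proof}

\section{Inversion of L\'evy processes}\label{S:levy}

In this section $E=\R^n\setminus\{0\}$. An \emph{inversion} is an involutive homeomorphism of $\R^n\cup\{\infty\}$ which exchanges $0$ and $\infty$.

\subsection{A functional equation}
We first show that the classical formula for the distance between inverted points characterizes Euclidean space. Identity \eqref{hua} below is a form of Hua's identity, and the way we use it is borrowed from the theory of Moufang sets \cite{dw}.

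\begin{proposition}\label{P:fe}
Let $\rho:\R^n\to[0,\infty)$ be continuous and even, vanish exactly at $0$, and tend to $\infty$ at $\infty$. Let $I$ be an inversion such that
\begin{equation}\label{fe}
\rho(Ix)=\frac1{\rho(x)},\qquad \rho(Ix-Iy)=\frac{\rho(x-y)}{\rho(x)\rho(y)},\qquad x,y\in E .
\end{equation}
Then $\rho(x)=|x|^s$ and $Ix=Ox/|x|^2$ for some Euclidean norm $|\cdot|$, some $s>0$ and some linear map $O$ which is orthogonal for this norm.
\end{proposition}

\begin{proof}
Call a homeomorphism $g$ of $\R^n$ a \emph{similarity} of ratio $\lambda$ if $\rho(gx-gy)=\lambda\rho(x-y)$ for all $x,y$. Similarities are affine. To see this, let $\omega(t)=\sup\{\|u\|:\rho(u)\le t\max(1,1/\lambda)\}$. Consider the infima of
\[
\sum_i\omega\big(\lambda\rho(x_i-x_{i-1})\big)\qquad\text{and}\qquad\sum_i\omega\big(\rho(x_i-x_{i-1})\big)
\]
over finite chains joining two points. These are translation invariant metrics. They dominate the usual one and, as $\omega(0+)=0$, they induce the usual topology. The map $g$ is an isometry from the first to the second. By a theorem of Kivioja and Le Donne \cite[Theorem 1.2]{kl}, isometries between connected nilpotent Lie groups, with left-invariant metrics inducing their topologies, are affine.

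Let $G$ be the group of linear similarities. If $M\in G$ has ratio $\lambda$, then by \eqref{fe} the map $IMI$ is a similarity of ratio $1/\lambda$. It fixes $0$, so $IMI\in G$. For $M=-\Id$ we get a linear involution with no non-zero fixed point, which must be $-\Id$. Hence $I$ is odd.

Fix $a\in E$. The homeomorphism $g(x)=I\big(I(Ix+a)-Ia\big)$ fixes $\infty$. Three applications of \eqref{fe} give, outside a finite set,
\[
\rho(gx-gy)=\frac{\rho(x-y)}{F(x)F(y)},\qquad F(x)=\rho(x)\,\rho(Ix+a)\,\rho\big(I(Ix+a)-Ia\big)=\frac1{\rho(a)} .
\]
So $g$ is a similarity of ratio $\rho(a)^2$. Since $g(-Ia)=0$, we have $g(x)=M_a(x+Ia)$ with $M_a\in G$. The map $N_a=IM_aI\in G$ has ratio $\rho(a)^{-2}$, and taking $x=Iu$ we obtain
\begin{equation}\label{hua}
I(a+u)-Ia=N_a\,I(Iu+Ia),\qquad u\in\R^n\cup\{\infty\}.
\end{equation}
For $u=\infty$ this reads $N_aa=-Ia$.

Suppose that $I(mb)=Ib/m$ for all $b\in E$, which is true for $m=1$. For $u=-(m+1)a$ the left side of \eqref{hua} equals $-\frac{m+1}mIa=N_a\big(\frac{m+1}ma\big)$. Cancelling $N_a$ and applying $I$, we get
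\[
Ia-I\big((m+1)a\big)=I\big(\tfrac{m+1}m\,a\big)=m\,I\big((m+1)a\big).
\]
So the property holds for $m+1$. By induction and continuity, $I(ta)=Ia/t$ for all $t>0$.

Replacing $(a,u)$ by $(ta,tu)$ in \eqref{hua} gives $N_{ta}=t^{-2}N_a$. Thus $G$ contains the positive scalars, and $\rho(tx)=t^s\rho(x)$ for some $s>0$. The elements of $G$ of ratio $1$ preserve $\{\rho\le1\}$, a compact neighbourhood of $0$. They form a bounded group, so they preserve a Euclidean norm $|\cdot|$. Consequently $\rho(a)^{2/s}N_a$ is orthogonal. Moreover, uniformly for $|u|=1$,
\[
I(a+\varepsilon u)-Ia=\varepsilon N_aI(Iu+\varepsilon Ia)=\varepsilon N_au+o(\varepsilon),\qquad\varepsilon\downarrow0 .
\]
So $I$ is differentiable and $I'(a)=N_a$. If $u\perp a$, then $\langle Ia,I'(a)u\rangle=-\langle N_aa,N_au\rangle=0$. Hence $|I|$ is constant on spheres centred at $0$; for $n=1$ this holds because $I$ is odd. Rescale the norm so that $|Ia|=1/|a|$. Then $1/|a|=|N_aa|=\rho(a)^{-2/s}|a|$, that is, $\rho(a)=|a|^s$. By \eqref{fe}, $I$ is an isometry of the unit sphere, so it coincides there with an orthogonal map $O$.
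\end{proof}

\subsection{L\'evy processes with a Kelvin transform}

\begin{theorem}\label{T:levy}
Let $X$ be a non-deterministic L\'evy process in $\R^n$, killed when it hits $0$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $X$ has a Kelvin transform, with $k$ continuous and $I$ an inversion of class $C^1$ on $E$.
\item[(ii)] $X$ has IP with characteristics $(I,h,v)$, where $h$ and $v$ are continuous and $I$ is an inversion of class $C^1$ on $E$.
\item[(iii)] Either $n\ge2$ and $X$ is an invertible linear image of an isotropic $\alpha$-stable process, $0<\alpha\le2$; or $n=1$ and $X$ is a Brownian motion with arbitrary drift or a strictly stable process with jumps of both signs.
\end{itemize}
If $X$ has jumps, the inversion in {\rm(i)} is necessarily of the form $Ox/|x|^2$ of Proposition~\ref{P:fe}.
\end{theorem}

\begin{proof}
That (ii) implies (i) is \cite[Theorem 1]{main}. That (iii) implies (ii) is essentially known. See \cite{bz} for isotropic processes, \cite[Proposition 3]{main} for their images, \cite[Theorem 1]{agz} for a diffusion on each half-line, and \cite[Theorem 4]{ky} for stable processes with two-sided jumps and $Ix=-1/x$. The last reference leaves out only the Cauchy process with drift. Its generator satisfies $\Lg(f\circ I)(x)=x^{-2}(\Lg f)(Ix)$ for $Ix=-1/x$, by a substitution in the singular integral and by the chain rule in the drift term. So with $v(x)=x^2$, the process $I(X_\gamma)$ solves the martingale problem for $\Lg$ until it leaves any $B\Subset E$. Uniqueness for stopped martingale problems \cite[Theorem 4.6.1]{ek} gives IP with $h=1$.

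Assume (i). Let $\nu$, $\Sigma$ and $\Lg$ be the L\'evy measure, the Gaussian covariance and the generator of $X$. Put $\nu_x(\varphi)=\int\varphi(x+u)\,\nu(du)$.

There is no deterministic point. Indeed, if $X$ is compound Poisson, all points are holding. Otherwise, if $\nu\ne0$, a small closed ball $K$ is left with positive probability by a jump into $E\setminus K$. If $\nu=0$, then $\Sigma\neq0$ and the exit law from a small ball is not a point mass. The proof of Theorem~\ref{T:main} derives the hypothesis of Theorem~\ref{T:harm} from (iv) without using irreducibility. Hence
\begin{equation}\label{compact}
H_K(\K f)(x)=k(x)\,H_{I(K)}f(Ix)\qquad\text{for all compact }K\subset E .
\end{equation}
In Steps 1--4 we suppose that $\nu\ne0$.

\emph{Step 1. Transformation of the jumps.} Let $\varphi\in C_c(E\setminus\{Ix\})$, and let $K$ be a closed ball shrinking to $x$. By the Ikeda--Watanabe formula, \eqref{compact} becomes
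\[
\big(\nu_x(\K\varphi)+o(1)\big)\,\e_x\tau_K=k(x)\big(\nu_{Ix}(\varphi)+o(1)\big)\,\e_{Ix}\tau_{I(K)} .
\]
For all but at most two points $x$, both $\nu_x$ and $\nu_{Ix}$ charge $E$. For those $x$, the limit $a(x)=\lim k(x)\e_{Ix}\tau_{I(K)}/\e_x\tau_K$ therefore exists in $(0,\infty)$, and
\begin{equation}\label{jumps}
\nu_x(\K\varphi)=a(x)\,\nu_{Ix}(\varphi).
\end{equation}

\emph{Step 2. $\nu$ has a positive continuous density.} Let $\mu(\varphi)=\nu(\K\varphi)$, a non-zero Radon measure on $E$, and let $b=a\circ I$. Letting $x\to0$ in \eqref{jumps}, we get
\begin{equation}\label{limit}
b(z)\,\nu_z(\varphi)\longrightarrow\mu(\varphi)\quad\text{as }z\to\infty,\qquad\varphi\in C_c(E).
\end{equation}
Since $\nu_z(\varphi)\to0$, we have $b(z)\to\infty$. Let $\mu_u$ be the translate of $\mu$ by $u$. By \eqref{limit}, $b(z)\nu_{z+u}\to\mu_u$ and $b(z+u)\nu_{z+u}\to\mu$ vaguely on $\R^n\setminus\{0,u\}$. If both limits are non-zero, then $\chi(u)=\lim_{z\to\infty}b(z)/b(z+u)$ exists in $(0,\infty)$, and $\mu_u=\chi(u)\mu$ on $\R^n\setminus\{0,u\}$.

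This applies to all but at most two values of $u$. One atom of $\mu$ would thus produce uncountably many. So $\mu$ has no atom, and there is no exceptional $u$. If $\chi(u)>1$, then $b(mu)\to0$ as $m\to\infty$, which is false. As $\chi(-u)=1/\chi(u)$, it follows that $\chi\equiv1$. Hence $\mu$ is $C$ times Lebesgue measure, with $C>0$. This means that $\nu$ has the density
\[
j(y)=C\,|\det I'(y)|/k(y).
\]
Now \eqref{jumps} holds for every $x\in E$, and it reads
\begin{equation}\label{dens}
C\,j(y-x)=a(x)\,j(y)\,j(Iy-Ix),\qquad x\ne y .
\end{equation}

\emph{Step 3. $\nu$ is stable.} Letting $x\to0$ in \eqref{dens} gives $b(z)j(w-z)\to C$ as $z\to\infty$, for every $w\in E$. Hence $j(z)\to0$ and $j(z+u)/j(z)\to1$ for every $u$. Letting $y\to\infty$ in \eqref{dens}, we now get $a(x)j(-Ix)=C$. Thus
\[
j(Iy-Ix)=j(y-x)\,j(-Ix)/j(y).
\]
Multiply this by the same identity at $(Ix,Iy)$. We find that $j(y)j(Iy)=j(-x)j(-Ix)$, so both sides equal a constant $\kappa^2$, $\kappa>0$. The function $d=\kappa/j$ satisfies
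\[
d(Iy)=\frac1{d(y)},\qquad d(-Ix)=\frac1{d(-x)},\qquad d(Iy-Ix)=\frac{d(y-x)}{d(y)\,d(-x)} .
\]
It tends to $\infty$ at $\infty$, and so to $0$ at $0$. Proposition~\ref{P:fe} applies to $\rho(x)=\sqrt{d(x)d(-x)}$ and gives $\rho(x)=|x|^s$ and $Ix=Ox/|x|^2$. The function $S=d/\rho$ satisfies
\begin{equation}\label{S}
S(-x)=S(Ix)=1/S(x),\qquad S(Iy-Ix)=S(y-x)\,S(x)/S(y).
\end{equation}
Take $x=pw$ and $y=(p+q)w$, with $p,q>0$ and $w\in E$. Then $Iy-Ix=-I\big(\frac{p(p+q)}qw\big)$, so
\[
S\big(\tfrac{p(p+q)}q\,w\big)=\frac{S(pw)\,S(qw)}{S((p+q)w)} .
\]
The right side is symmetric in $p$ and $q$, while exchanging them multiplies the argument on the left by $q^2/p^2$. So $S$ is constant on rays. Taking $y=x+\varepsilon u$ in \eqref{S} and letting $\varepsilon\downarrow0$, we get $S(I'(x)u)=S(u)$. Here $|x|^2I'(x)$ is $O$ composed with the reflection in $x^\perp$. If $n\ge2$, these reflections send $u$ to every vector of the same length, and so $S\equiv1$.

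Since $\nu$ is a L\'evy measure, $s=n+\alpha$ with $0<\alpha<2$. Multiplying $k$ by a constant, we have obtained
\begin{equation}\label{explicit}
j(x)=\frac{\kappa}{S(x)|x|^{n+\alpha}},\qquad k(x)=S(x)|x|^{\alpha-n},\qquad a(x)=k(x)|x|^{-2\alpha},
\end{equation}
where $S\equiv1$ if $n\ge2$, and $S$ is constant on each half-line if $n=1$.

\emph{Step 4. The Gaussian part and the drift.} We use coordinates which are orthonormal for $|\cdot|$. Both $I$ and $k$ are now known to be smooth, so \eqref{compact} and Dynkin's formula give
\begin{equation}\label{gen}
\Lg(\K f)(x)=a(x)\,(\Lg f)(Ix),\qquad f\in C_c^\infty(E).
\end{equation}
Take $f(w)=\varepsilon^2\psi((w-Ix)/\varepsilon)$, where $\psi\in C_c^\infty(\R^n)$ equals $|w|^2$ near $0$. As $\varepsilon\to0$, the jump terms vanish by dominated convergence, and we are left with $k(x)|x|^{-4}\Tr\Sigma=a(x)\Tr\Sigma$. By \eqref{explicit}, $\Sigma=0$.

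Next, apply \eqref{gen} to functions $f_m\uparrow1$ which equal $1$ near $Ix$. Monotone convergence gives $\Lg k=0$ on $E$. There are three cases.
\begin{itemize}
\item If $\alpha\ne1$, write $\Lg=\Lg_0+\beta\cdot\nabla$ with $\Lg_0$ strictly stable. The functions $\Lg_0k$ and $\beta\cdot\nabla k$ are homogeneous of the different degrees $-n$ and $\alpha-n-1$. So $\beta\cdot\nabla k=0$, and $\beta=0$ because $\alpha\ne n$.
\item If $\alpha=1$ and $n\ge2$, use the same decomposition with $\Lg_0$ isotropic. Then $\Lg_0k$ is even and $\beta\cdot\nabla k$ is odd, so again $\beta=0$.
\item If $\alpha=n=1$, then $0=\Lg k(1)=(S(-1)-S(1))\,\nu((-\infty,-1))$. So $\nu$ is symmetric and $X$ is a Cauchy process with drift, which is strictly stable.
\end{itemize}

\emph{Step 5. The case $\nu=0$.} Here $\Sigma\ne0$, and for $n=1$ there is nothing to prove. Let $n\ge2$. If $\Sigma$ were singular, $\ell(X_t)$ would be non-decreasing for some linear form $\ell\ne0$. Take $x$ with $\ell(x)=1$. By \eqref{compact}, all the measures $H_K(Ix,\cdot)$ would be carried by the bounded set $I(\{\ell\ge1\})$. This is false: as $\Sigma\ne0$, the process goes beyond any given distance with positive probability before it hits $0$.

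So we may assume that $\Sigma=\Id$. Let $\beta$ be the drift. A function $f$ is harmonic if and only if $u=e^{\beta\cdot x}f$ solves $\Delta u=|\beta|^2u$. Hence $u\mapsto k(x)e^{\beta\cdot(x-Ix)}u(Ix)$ is a Kelvin transform for Brownian motion on $E$ killed at rate $|\beta|^2/2$. If $\beta\ne0$, Proposition~\ref{P:riem} below, whose proof is independent of this section, shows that $I$ preserves the lengths of curves. This is impossible, since $I$ maps a segment ending at $0$ onto an unbounded curve. Thus $\beta=0$.
\end{proof}

\section{Applications to Riemannian manifolds}\label{S:appl}

\subsection{Brownian motion with killing}
Let $(E,g)$ be a connected non-compact Riemannian manifold of dimension $n\ge2$, with scalar curvature $\mathrm{Scal}$. Let $V\ge0$ be smooth, and let $X$ be the minimal diffusion generated by $\frac12(\Delta-V)$. Put
\[
W=V-c_n\,\mathrm{Scal},\qquad c_n=\frac{n-2}{4(n-1)} .
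\]
The next proof is the classical jet argument from the theory of harmonic morphisms \cite{bw}, combined with the covariance of the conformal Laplacian.

\begin{proposition}\label{P:riem}
The map $\K f=k\cdot f\circ I$ is a Kelvin transform for $X$ if and only if $I$ is smooth and, for some function $\lambda>0$,
\[
I^*g=\lambda^2g,\qquad k=\mathrm{const}\cdot\lambda^{(n-2)/2},\qquad\lambda^2\,W\circ I=W .
\]
\end{proposition}

\begin{proof}
Let $\Lg=\Delta-V$. A function $f\ge0$ is harmonic on $D$ exactly when it is a smooth solution of $\Lg f=0$ there. Locally, every solution is a difference of positive ones. Moreover, every $2$-jet at a point which satisfies the equation at that point is the jet of a local solution. Indeed, rescale a small normal ball to unit size, and solve the Dirichlet problem with a basis of the harmonic polynomials of degree at most two as data. By the Schauder estimates the resulting jets are independent, so they span the hyperplane in question.

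Let $\K$ be a Kelvin transform. Near $Ix$ choose solutions $f_0>0,f_1,\dots,f_n$ such that the $f_i/f_0$ are coordinates. The functions $(f_i/f_0)\circ I=\K f_i/\K f_0$ are smooth, so $I$ is smooth, and then so is $k$. The linear form $f\mapsto\Lg(\K f)(x)$ on $2$-jets at $Ix$ vanishes on the kernel of $f\mapsto\Lg f(Ix)$, so it is a multiple of that form. Comparing second-order terms gives $I^*g=\lambda^2g$.

For any such $I$, put $u=\lambda^{(n-2)/2}f\circ I$ and $k=w\lambda^{(n-2)/2}$. The operator $\mathcal Y=\Delta-c_n\mathrm{Scal}$ satisfies $\mathcal Yu=\lambda^{(n+2)/2}(\mathcal Yf)\circ I$. Since $\Lg=\mathcal Y-W$,
\[
\Lg(\K f)=\lambda^2\K(\Lg f)+2\langle\nabla w,\nabla u\rangle+\big(\Delta w+(\lambda^2W\circ I-W)\,w\big)u .
\]
The $1$-jets of solutions are arbitrary. So $\K$ preserves solutions if and only if $\nabla w=0$ and $\lambda^2W\circ I=W$.
\end{proof}

\subsection{Hyperbolic Brownian motion}
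In \cite[Section 4.7]{main}, one candidate for an inversion of the hyperbolic Brownian motion is ruled out in dimension three, and the existence of others is left open. For $n\ge3$ the hyperbolic Laplacian on the half-space is a multiple of a Weinstein operator, so the analytic content of the following answer is close to the work of \v{S}im\r{u}nkov\'a \cite{si} on Kelvin type transformations for these operators.

\begin{corollary}
Let $X$ be the hyperbolic Brownian motion in dimension $n\ge2$, on the unit ball or on the ball without its centre. If $X$ has a Kelvin transform, in particular if it has IP, then $I$ is a hyperbolic isometry and the weight is constant. No such involution exchanges the centre with the boundary.
\end{corollary}

\begin{proof}
For $n\ge3$, $W=n(n-2)/4$ is a non-zero constant, so $\lambda=1$. For $n=2$, $I$ is a bounded holomorphic or antiholomorphic involution. It extends across the centre to a conformal automorphism of the disc, and these are hyperbolic isometries. In both cases $k$ is constant.
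\end{proof}

\end{document}
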